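\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\supn}[1]{\|#1\|_{L^\infty}}
\DeclareMathOperator{\curl}{curl}

\title{A short proof of the Katz--Tapay approximation theorem for the two-dimensional Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the $SL(2)$ model of Katz and Tapay approximates the two-dimensional Euler flow near a particle, at all scales, for a time of order $(\log N)/N$. For vorticity of size $O(1)$, the proof improves their error $N^{-7/10}$ to $N^{-1+\eps}$.
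\end{abstract}

\section{Introduction}

The velocity $u(x,t)$ and pressure $p(x,t)$ of an ideal fluid in the plane satisfy the Euler equations
$$\frac{\partial u}{\partial t}+u\cdot\nabla u=-\nabla p,\qquad \nabla\cdot u=0,\qquad u(x,0)=u_0(x).$$
Smooth, compactly supported data produce global smooth solutions, whose Sobolev norms obey a bound that is double exponential in time \cite{BKM}.

Several constructions attain this rate. Denisov \cite{D} did so on the torus over long finite intervals, and Kiselev and \v{S}ver\'ak \cite{KS} did so for all time at the boundary of a disk. Recently Chen and Zhang \cite{CZ} obtained it in the whole plane, for a solution of infinite energy. To study such growth at an interior point, Katz and Tapay \cite{KT} proposed an autonomous system with one matrix in $SL(2)$ for each dyadic scale. Their main theorem says that, when $\nabla u$ has size at most about $N$, these matrices follow the averaged Jacobians of the flow for a time of order $(\log N)/N$, with error $O(N^{-7/10})$.

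This note gives a simpler proof of that theorem, in the sharper form of Theorem \ref{main} below. The only other proof we know is the original one. It derives equations for the Littlewood--Paley pieces of the flow map and its Jacobian, and estimates the resulting frequency interactions. We instead compare both the flow and the model with the linear flow generated by the averaged velocity gradient at the particle. This needs only Taylor's formula, integration by parts and Gronwall's lemma. There are no paraproducts, no estimates for the high frequencies of the Jacobian, and no bootstrap.

The model is due to Katz and Tapay, as is the plan of linearizing the flow on each annulus and inserting the result into the Biot--Savart law. Expansions of the velocity as a linear map plus a controlled remainder are familiar from \cite{KS} and from Elgindi and Jeong \cite{EJ}, who use one to derive an effective system near the corner of a patch. The numbers $\beta_j$ below are a frequency envelope, a device from Tao \cite{T}, and Lemma \ref{ODE} is a discrete relative of Wendroff's two-variable Gronwall inequality \cite{BB}. No estimate from these sources is assumed. Our comments on \cite{KT} refer to its arXiv version.

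\section{Outline}

We first fix notation. Matrices carry the operator norm, $N\geq2$, $\log$ is the logarithm to base $2$, and $n$ is $\log N$ rounded to an integer. Let $\psi$ be a smooth radial function on $\R^2$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\geq2$. For $j\geq1$ let $E_j$ be the Fourier multiplier with symbol $\psi(2^{1-j}\xi)$, and put $E_j=0$ for $j\le0$. The Littlewood--Paley operators are $P_j=E_{j+1}-E_j$. For $j\geq 1$, the kernel of $E_j$ is $\eta_j(x)=4^{j-1}\eta(2^{j-1}x)$, where $\eta$ is a radial Schwartz function of integral $1$.

Let $u$ be a smooth solution, with vorticity $\omega=\curl u=\partial_1u_2-\partial_2u_1$ and initial vorticity $\omega_0$. As in \cite{KT}, we assume that throughout a time interval $[0,T]$
\begin{equation}\label{state}
\sum_{j\geq0}\supn{P_j\nabla u}\lesssim N
\end{equation}
and
\begin{equation}\label{conservation}
\sup_{j\geq0}\supn{P_j\nabla u}\lesssim1 .
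\end{equation}
The flow map is defined by $\partial_t\phi(x,t)=u(\phi(x,t),t)$ and $\phi(x,0)=x$. It is an area-preserving diffeomorphism, and $\omega(\phi(x,t),t)=\omega_0(x)$. In particular
$$M:=1+\supn{\omega}$$
does not depend on time.

Away from the origin, the kernel that recovers $\nabla u=(\partial_bu_a)_{a,b}$ from $\omega$ is\footnote{In \cite{KT} the diagonal entries are printed with the opposite sign, because a minus sign is missing from the kernel of $\partial_1\partial_2\Delta^{-1}$. We use the sign given by the Biot--Savart law.}
$$K(y)=\nabla\Big(\frac{y^\perp}{2\pi|y|^2}\Big)=\frac1{2\pi|y|^4}\begin{pmatrix}2y_1y_2&y_2^2-y_1^2\\ y_2^2-y_1^2&-2y_1y_2\end{pmatrix},\qquad y^\perp=(-y_2,y_1).$$
It is even, trace free and homogeneous of degree $-2$, and it has mean zero on circles about the origin.

\begin{definition}[Katz--Tapay]
For $k\in\Z$ and $h\in SL(2)$, let $A_k=\{2^{-k}\le|x|<2^{1-k}\}$ and
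$$\omega_{0,k}=\chi_{A_k}(E_{k+n}-E_{k-n})\omega_0,\qquad(\nabla u)_{k,h}=\int_{A_k}\omega_{0,k}(x)K(hx)\,dx .$$
The \emph{model} is the system
\begin{equation}\label{model}
\frac{dh_j}{dt}=\Big(\sum_{k<j}(\nabla u)_{k,h_k}\Big)h_j,\qquad h_j(0)=I .
\end{equation}
\end{definition}

Since $\omega_{0,k}=0$ for $k\le-n$, the sum in \eqref{model} is finite. Given its predecessors, each $h_j$ solves a linear equation with trace-free coefficient, so it exists for all time and lies in $SL(2)$. We write $a_k=\supn{\omega_{0,k}}$. Each $P_m\omega_0$ occurs in $2n$ of the functions $\omega_{0,k}$, so
\begin{equation}\label{ak}
a_k\lesssim M,\qquad\sum_{k\in\Z}a_k\lesssim N\log N .
\end{equation}

Here is the result. Implied constants may depend on $\eps$ and on the implied constants in the hypotheses, and on nothing else about the solution. In particular they do not depend on $N$, $M$, $j$ or $t$.

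\begin{theorem}\label{main}
For each $0<\eps<1$ there is a constant $c>0$ with the following property. Suppose that \eqref{state} and \eqref{conservation} hold on $[0,T]$, where $T\le c(\log N)/N$, and that $M\lesssim N^{1-\eps}$. Then
$$|h_j(t)-E_jD\phi(0,t)|\lesssim MN^{-1+\eps}$$
for all $j>0$ and $0\le t\le T$.
\end{theorem}

For vorticity of size $O(1)$, the choice $\eps=3/10$ gives the bound $O(N^{-7/10})$ of \cite[Theorem 3]{KT}. The choice $\eps=1/20$ gives the same bound whenever $M\lesssim N^{1/4}$.

\begin{rem}
The statement in \cite{KT} does not display the dependence on the conserved quantity $M$. This dependence cannot be removed, because the model omits the rotation caused by the vorticity at the particle itself. To see this, take an integer $1\le\ell\le N$ and the stationary circular flow
$$u(x)=\sum_{m=1}^{\ell}2^{-m}U(2^mx),\qquad U(x)=\tfrac12\psi(x)x^\perp .$$
As $U\in C_c^\infty$, we have $\supn{P_j[(\nabla U)(2^m\cdot)]}\lesssim2^{-|j-m|}$. Thus \eqref{state} and \eqref{conservation} hold, and $M\sim\ell$. Every $\omega_{0,k}$ is radial, so $h_j\equiv I$. But $D\phi(0,t)$ is the rotation through the angle $\ell t/2$, and hence at $t=1/N$
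$$\lim_{j\to\infty}|h_j-E_jD\phi(0,t)|\sim M/N .$$
So Theorem \ref{main} is sharp up to the factor $N^\eps$. The bound $O(N^{-7/10})$ fails in general when $M\gg N^{3/10}$, and the theorem proves it when $M\lesssim N^{3/10-\eps}$.
\end{rem}

The proof is organized around the following objects. Put
$$X(t)=\phi(0,t),\qquad\Phi(x,t)=\phi(x,t)-X(t),\qquad S_j(t)=(E_j\nabla u)(X(t),t),$$
and for $j\geq1$ define the comparison matrices $g_j$ by
$$\frac{dg_j}{dt}=S_jg_j,\qquad g_j(0)=I .$$
They lie in $SL(2)$, because $S_j$ is trace free. All of our losses will be powers of
$$L=N^{\eps/11},$$
and we note that $\log N\lesssim L$. By \eqref{state}, both $\supn{\nabla u}$ and $|S_j|$ are $O(N)$. If $c\le1$ is small enough, Gronwall's lemma therefore gives, for $s,t\in[0,T]$,
\begin{equation}\label{lip}
L^{-1}|x|\le|\Phi(x,t)|\le L|x|,\qquad|g_j(t)g_j(s)^{-1}|\le L .
\end{equation}
In particular $L^{-1}|x|\le|g_jx|\le L|x|$. To measure the activity near frequency $2^j$, for $j\in\Z$ we set
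$$\beta_j(t)=\sum_{m\geq0}2^{-|j-m|}\supn{P_m\nabla u(t)},\qquad\delta_j=\int_0^T\beta_j(t)\,dt .$$
The assumptions, together with $NT\lesssim L$, give
\begin{equation}\label{envelope}
\beta_j\lesssim1,\qquad\sum_j\beta_j\lesssim N,\qquad\delta_j\lesssim L/N,\qquad\sum_j\delta_j\lesssim L .
\end{equation}

We use three lemmas. The first is a Gronwall inequality for triangular systems.

\begin{lemma}\label{ODE}
Let $R\geq0$, and let $e_1,e_2,\dots$ be nonnegative continuous functions on $[0,T]$ such that
$$e_j(t)\lesssim R+\int_0^t\Big(Ne_j+\sum_{1\le k<j}a_ke_k\Big)ds .$$
If $c$ is small enough, then $e_j\lesssim RL^2$ on $[0,T]$ for all $j$.
\end{lemma}

Applying Gronwall's lemma directly to $\sup_je_j$ would lose a factor $\exp(O(\log^2N))$, by \eqref{ak}. The point is that a scale is influenced only by larger scales, and a weight in $j$ turns this into the saving of a logarithm. The lemma replaces the continuity argument at the end of \cite{KT}.

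The second lemma says that $g_j$ describes the flow at scale $2^{-j}$. Its errors are both small and summable over the scales.

\begin{lemma}\label{linear}
For $j\geq1$, $x\in\R^2$ and $0\le t\le T$,
\begin{equation}\label{lin}
|\Phi(x,t)-g_j(t)x|\lesssim L^3\delta_j\,(2^{-j}+2^j|x|^2).
\end{equation}
Consequently $|E_jD\phi(0,t)-g_j(t)|\lesssim L^4/N$.
\end{lemma}

The third lemma says that the coefficients of the model are Lipschitz, and that the $g_j$ nearly solve it. For $g,h\in SL(2)$ we write $d(h,g)=\ln(1+|hg^{-1}-I|)$.

\begin{lemma}\label{BS}
{\rm(a)} For all $k\in\Z$ and $g,h\in SL(2)$,
$$|(\nabla u)_{k,h}|\lesssim a_k,\qquad|(\nabla u)_{k,h}-(\nabla u)_{k,g}|\lesssim a_k\,d(h,g).$$
{\rm(b)} For $j\geq1$ and $0\le t\le T$,
$$\Big|S_j-\sum_{1\le k<j}(\nabla u)_{k,g_k}\Big|\lesssim ML^7 .$$
\end{lemma}

Theorem \ref{main} will follow by applying Lemma \ref{ODE} to $e_j=d(h_j,g_j)$.

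\section{Proofs}

We begin with Lemma \ref{ODE}, the bound $e_j\lesssim RL^2$ for triangular systems.

\begin{proof}[Proof of Lemma \ref{ODE}]
By \eqref{ak} we can fix $\theta>0$, independent of $N$, such that $\exp(\theta N^{-1}\sum_ka_k)\le L$. The weights
$$w_j=\prod_{1\le k<j}\Big(1+\frac{\theta a_k}N\Big)$$
then lie in $[1,L]$. Since $a_kw_k=\theta^{-1}N(w_{k+1}-w_k)$, we have $\sum_{1\le k<j}a_kw_k\le\theta^{-1}Nw_j$. Fix $J$ and let $f=\max_{j\le J}e_j/w_j$. Dividing the hypothesis by $w_j$ gives
$$f(t)\le CR+C(1+\theta^{-1})N\int_0^tf\,ds,$$
with $C$ independent of $J$. Hence $f\le CR\exp\big(C(1+\theta^{-1})c\log N\big)\le CRL$ when $c$ is small. Multiplying by $w_j\le L$ finishes the proof.
\end{proof}

We turn to Lemma \ref{linear}, which compares the flow with $g_j$. The standard Bernstein inequalities \cite[Lemma 2.1]{BCD} state that $\supn{\nabla^2P_mu}\lesssim2^m\supn{P_m\nabla u}$ for $m\geq0$, and $\supn{P_mu}\lesssim2^{-m}\supn{P_m\nabla u}$ for $m\geq1$. Summing them over $m<j$ and $m\geq j$ respectively, we get
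\begin{equation}\label{bern}
\supn{\nabla^2E_ju}\lesssim2^j\beta_j\quad(j\in\Z),\qquad\supn{u-E_ju}\lesssim2^{-j}\beta_j\quad(j\geq1).
\end{equation}

\begin{proof}[Proof of Lemma \ref{linear}]
Write $u=E_ju+(u-E_ju)$ and apply Taylor's formula to the first term. By \eqref{bern},
$$|u(X+y,t)-u(X,t)-S_jy|\lesssim\beta_j(t)\,(2^{-j}+2^j|y|^2).$$
Take $y=\Phi(x,t)$, so that $|y|\le L|x|$. We find that $z(x,t)=\Phi(x,t)-g_j(t)x$ satisfies
$$\partial_tz=S_jz+r,\qquad z(x,0)=0,\qquad|r|\lesssim L^2\beta_j(t)\,(2^{-j}+2^j|x|^2).$$
Thus $z(x,t)=\int_0^tg_j(t)g_j(s)^{-1}r(x,s)\,ds$, and \eqref{lin} follows from \eqref{lip}.

Next, $Dz=D\phi-g_j$, and $\eta_j$ is even with integral $1$. Integrating by parts,
$$|E_jD\phi(0,t)-g_j|=\Big|\int\eta_j\,Dz\,dx\Big|\lesssim L^3\delta_j\int|\nabla\eta_j|\,(2^{-j}+2^j|x|^2)\,dx\lesssim L^3\delta_j .$$
This is $O(L^4/N)$ by \eqref{envelope}.
\end{proof}

Lemma \ref{BS}, which concerns the coefficients $(\nabla u)_{k,h}$, uses two facts about the kernel. The first is
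\begin{equation}\label{kernel}
|K(y)-K(y')|\lesssim\frac{|y-y'|}{\min(|y|,|y'|)^3}.
\end{equation}
This follows from the mean value theorem if $|y-y'|\le\frac12\min(|y|,|y'|)$, and from $|K(y)|\lesssim|y|^{-2}$ otherwise. For the second, let $g\in SL(2)$. Every ray from the origin meets $gA_k$ in an interval of radii of the form $[r,2r)$. So if $F$ is homogeneous of degree $-2$, polar coordinates give $\int_{A_k}F(gx)\,dx=\int_{gA_k}F=\ln2\int_{S^1}F$. In particular, however eccentric $g$ may be,
\begin{equation}\label{polar}
\int_{A_k}K(gx)\,dx=0,\qquad\int_{A_k}|gx|^{-2}\,dx=2\pi\ln2 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{BS}]
(a) The first bound is immediate from \eqref{polar}. It implies the second when $|hg^{-1}-I|>1/2$. Otherwise $|hx|\geq|gx|/2$ and $|hx-gx|\lesssim d(h,g)|gx|$. Then \eqref{kernel} gives $|K(hx)-K(gx)|\lesssim d(h,g)|gx|^{-2}$, and we use \eqref{polar} again.

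(b) We write $S_j$ as an integral over the annuli, then replace $\Phi$ by $g_k$, and then replace $\omega_0$ by $\omega_{0,k}$.

\emph{Step 1.} The velocity field generated by the radial vorticity $\eta$ is the smooth field
$$V(y)=\frac{y^\perp}{2\pi|y|^2}\int_{|x|<|y|}\eta(x)\,dx .$$
Its gradient $\kappa=\nabla V$ is bounded, and $\kappa-K$ decays rapidly at infinity. Hence $\kappa=K\chi_{\{|y|\geq1\}}+\rho$ with $\rho\in L^1$. Let
$$\Omega=\{2^{1-j}\le|y|<1\}=\bigcup_{1\le k<j}A_k .$$
We have $\Delta u=\nabla^\perp\omega$, and the symbol of $E_j-E_1$ vanishes near the origin. Therefore $(E_j-E_1)\nabla u$ is the convolution of $\omega$ with
$$4^{j-1}\kappa(2^{j-1}y)-\kappa(y)=K(y)\chi_\Omega(y)+4^{j-1}\rho(2^{j-1}y)-\rho(y).$$
The last two terms have $L^1$ norm $O(1)$, and $E_1\nabla u=P_0\nabla u=O(1)$ by \eqref{conservation}. Thus
$$S_j=\int_\Omega K(y)\,\omega(X+y,t)\,dy+O(M).$$
By \eqref{lip}, the sets $\Omega$ and $\Phi(\Omega,t)$ differ only inside the two annuli $\{r/L\le|y|\le Lr\}$ with $r=2^{1-j}$ and $r=1$. The integral of $|K|$ over each of them is $O(\ln L)$. So we may replace $\Omega$ by $\Phi(\Omega,t)$ at a cost $O(ML)$. Substituting $y=\Phi(x,t)$, we obtain
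$$S_j=\sum_{1\le k<j}\int_{A_k}K(\Phi(x,t))\,\omega_0(x)\,dx+O(ML).$$

\emph{Step 2.} For $x\in A_k$, both $\Phi(x,t)$ and $g_kx$ have length at least $2^{-k}/L$, and by \eqref{lin} they differ by $O(L^3\delta_k2^{-k})$. So \eqref{kernel} gives
$$\int_{A_k}|K(\Phi(x,t))-K(g_kx)|\,dx\lesssim L^6\delta_k .$$
Summing with \eqref{envelope}, we get
$$S_j=\sum_{1\le k<j}\int_{A_k}K(g_kx)\,\omega_0(x)\,dx+O(ML^7).$$

\emph{Step 3.} On $A_k$ we have
$$\omega_0-\omega_{0,k}=E_{k-n}\omega_0+\curl v_k,\qquad v_k=u_0-E_{k+n}u_0 .$$
By \eqref{bern}, the function $E_{k-n}\omega_0$ is within $O(2^{-n}\beta_{k-n}(0))$ of a constant on $A_k$. Both parts of \eqref{polar} then give
$$\Big|\int_{A_k}K(g_kx)\,E_{k-n}\omega_0\,dx\Big|\lesssim2^{-n}\beta_{k-n}(0).$$
Also by \eqref{bern}, $\supn{v_k}\lesssim2^{-k-n}\beta_{k+n}(0)$. On the closure of $A_k$, the function $x\mapsto K(g_kx)$ is $O(L^24^k)$ and its gradient is $O(L^48^k)$. Integrating by parts, and keeping the boundary term, we find
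$$\Big|\int_{A_k}K(g_kx)\curl v_k\,dx\Big|\lesssim(L^22^k+L^42^k)\supn{v_k}\lesssim L^42^{-n}\beta_{k+n}(0).$$
By \eqref{envelope}, the sum of these errors over $k$ is $O(L^42^{-n}N)=O(L^4)$. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $j\geq1$, put
$$H_j=\sum_{k<j}(\nabla u)_{k,h_k},\qquad q_j=h_jg_j^{-1},\qquad e_j=d(h_j,g_j)=\ln(1+|q_j-I|).$$
At most $n$ terms of $H_j$ with $k\le0$ are nonzero, and each is $O(M)$ by Lemma \ref{BS}(a) and \eqref{ak}. Applying both parts of Lemma \ref{BS} to the remaining terms, we have
$$|H_j-S_j|\lesssim ML^7+\sum_{1\le k<j}a_ke_k .$$
The equations for $h_j$ and $g_j$ give
$$\frac{dq_j}{dt}=H_jq_j-q_jS_j=(H_j-S_j)q_j+S_j(q_j-I)-(q_j-I)S_j .$$
Now $|q_j|\le1+|q_j-I|$, and $s/(1+s)\le\ln(1+s)$ for $s\geq0$. So the Lipschitz function $e_j$ satisfies, for almost every $t$,
$$\frac{de_j}{dt}\le\frac{|dq_j/dt|}{1+|q_j-I|}\le|H_j-S_j|+2|S_j|e_j\lesssim ML^7+Ne_j+\sum_{1\le k<j}a_ke_k .$$
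Since $e_j(0)=0$ and $T\lesssim L/N$, Lemma \ref{ODE} applies with $R=ML^8/N$. It yields $e_j\lesssim ML^{10}/N$. This is $O(1)$, because $M\lesssim N^{1-\eps}$, and so $|q_j-I|=\exp(e_j)-1\lesssim e_j$. Finally, by \eqref{lip} and Lemma \ref{linear},
$$|h_j-E_jD\phi(0,t)|\le|q_j-I|\,|g_j|+|g_j-E_jD\phi(0,t)|\lesssim\frac{ML^{11}}N=MN^{-1+\eps}.\qedhere$$
\end{proof}

\end{document}
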